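\documentclass{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\Rp}{\mathcal R_p}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Wdp}{\dot W^{1,p}(\R^d,w)}

\title{Limits at Infinity of Weighted Sobolev Functions via Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique, Koskela and Nguyen determined the Muckenhoupt weights $w$ for which every function with gradient in $L^p(\R^d,w)$ tends to one constant along almost all rays. We give a short, elementary proof of their theorem for all $1\le p<\infty$, including its quantitative estimates. The limit is independent of the ray because the dilates of the function converge to a function with zero gradient. This proof uses no Poincar\'e inequality, doubling property, chain of balls or capacity.

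We then deduce their sufficient condition for vertical limits, in the whole range of exponents, from the unweighted Sobolev--Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $d\ge2$. Uspenski\u{\i} \cite{U} proved that if $u\in C^1(\R^d)$ and $|\nabla u|\in L^p(\R^d)$ with $1\le p<d$, then a single number $c\in\R$ satisfies
\begin{equation}\label{eq:radial}
\lim_{t\to\infty}u(t\xi)=c\qquad\text{for a.e. }\xi\in\Sph.
\end{equation}
Fefferman \cite{F} and Portnov \cite{P} obtained the counterpart for parallel lines:
\begin{equation}\label{eq:vertical}
\lim_{t\to\infty}u(\overline x,t)=c\qquad\text{for a.e. }\overline x\in\R^{d-1}.
\end{equation}
Following \cite{EKN}, we call $c$ the \emph{unique almost sure radial limit} of $u$ if \eqref{eq:radial} holds, and its \emph{unique almost sure vertical limit} if \eqref{eq:vertical} holds.

Eriksson-Bique, Koskela and Nguyen \cite{EKN} took up both questions for weights $w$ in the Muckenhoupt class $\A_p$. Their main theorem characterizes the existence of radial limits by the growth of $w$ on dyadic annuli. Koskela and Nguyen \cite{KN} recovered this characterization from a theorem on metric measure spaces. Later papers obtain limits outside thin sets, under power-type assumptions on the volume growth, by estimating Hausdorff contents or capacities \cite{KKN,AKM,AV}. Our aim is to show that the theorem of \cite{EKN} needs very little machinery.

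The space in question, $\Wdp$, consists of those $u\in L^p_{\loc}(\R^d,w)$ whose distributional gradient lies in $L^p(\R^d,w)$. As in \cite{EKN}, point values always refer to the \emph{Lebesgue representative}, so that
\[
u(x)=\limsup_{\epsilon\to0}\fint_{B(x,\epsilon)}u\,dy\qquad\text{for all }x\in\R^d.
\]
We write $w(E)=\int_Ew\,dx$, and $\sigma$ is the surface measure on $\Sph$.

\subsection{Radial limits}

Let $p'\in(1,\infty]$ be the exponent conjugate to $p$. For $i\in\Z$ put
\[
A_i=\{x:2^i\le|x|<2^{i+1}\},\qquad b_i=2^i\,w(A_i)^{-1/p}.
\]
The quantity introduced in \cite{EKN} is
\[
\Rp(w)=\sum_{i\ge0}b_i^{p'}\quad\text{if }p>1,\qquad \mathcal R_1(w)=\sup_{i\ge0}b_i.
\]
To treat all $p$ at once we use the non-increasing function
\[
\rho(r)=\big\|(b_i)_{\{i\,:\,2^{i+1}>r\}}\big\|_{\ell^{p'}},\qquad r>0.
\]
Thus $\rho(1)$ equals $\Rp(w)^{1/p'}$ if $p>1$ and $\mathcal R_1(w)$ if $p=1$. If $\rho$ is finite at one point, it is finite at all points.

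The next statement combines Theorem 1.4, Proposition 1.5 and Theorem 1.8 of \cite{EKN}, in the numbering of the arXiv version.

\begin{theorem}\label{thm:radial}
For $d\ge2$, $1\le p<\infty$ and $w\in\A_p$, these four statements are equivalent.
\begin{enumerate}
\item $\Rp(w)<\infty$.
\item A unique almost sure radial limit exists for each $u\in\Wdp$.
\item Each $u\in\Wdp$ satisfies $\liminf_{t\to\infty}|u(t\xi)|<\infty$ in at least one direction $\xi$.
\item For each $u\in\Wdp$ there is $c\in\R$ such that at least one of the means
\[
\fint_{\Sph}|u(r\xi)-c|\,d\sigma,\qquad
\fint_{B(0,r)\setminus B(0,r/2)}|u-c|\,dy,\qquad
\fint_{B(x,|x|/2)}|u-c|\,dy
\]
tends to zero as $r\to\infty$, respectively as $|x|\to\infty$.
\end{enumerate}
If they hold and $c$ is the radial limit of $u\in\Wdp$, then all three means tend to zero, and for every $r>0$
\begin{align}
\int_{\Sph}|u(r\xi)-c|\,d\sigma&\le C\rho(r)\,\|\nabla u\|_{L^p(\R^d\setminus B(0,r),w)},\label{eq:sphere}\\
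\fint_{B(0,r)\setminus B(0,r/2)}|u-c|\,dy&\le C\rho(r/2)\,\|\nabla u\|_{L^p(\R^d\setminus B(0,r/2),w)}.\label{eq:annulus}
\end{align}
Here $C$ depends only on $d$, $p$ and the $\A_p$-constant of $w$.
\end{theorem}

\begin{remark}
In \cite{EKN} the factor $\rho$ is part of an implicit constant. Since $\rho(r)\le\rho(1)$ for $r\ge1$, that constant can be taken independent of $r$ for large radii. For small radii it has to depend on $r$, even when $w=1$; see Example \ref{ex:sharp}.
\end{remark}

The hard part of Theorem \ref{thm:radial} has been to show that the limit does not depend on the direction. The proof in \cite{EKN} supposes that two sets of directions give different limits and bounds the energy in each large annulus from below. It has two cases. One is handled by a chain of balls, and the other by telescoping and the weak type estimate for the weighted maximal function. Both rely on doubling and on the weighted Poincar\'e inequality. The proof in \cite{KN} follows the same dichotomy, using modulus and a covering lemma.

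We replace this step by one observation. Let $c(\xi)$ be the limit in the direction $\xi$. The integral that guarantees the existence of $c(\xi)$ also shows that, on a fixed annulus, the dilates $u(rx)$ converge in $L^1$ to $c(x/|x|)$ and that their gradients converge in $L^1$ to zero. Hence $c(x/|x|)$ is constant. The weight is needed only to bound that integral, by H\"older's inequality. Since the argument uses dilations, it does not replace that of \cite{KN} in general metric spaces.

The remaining ingredients have precedents. Bounding the integral of $|\nabla u|\,|x|^{1-d}$ to get limits along rays is the first step of \cite[Lemma 3.1]{EKN}. This integral is familiar from the study of Riesz potentials and precise functions; see \cite{M,O}. Our function for the converse implication is a simplified form of the one in \cite{EKN}. Passing to a rescaled limit is a standard device, and we claim only its application here. The closest argument known to us is the unweighted one for $p<d$ in \cite[Section II.6]{Galdi}, where mean convergence on spheres is derived from a Poincar\'e inequality on $\Sph$.

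\subsection{Vertical limits}

We also give a short proof of the sufficient condition in \cite[Theorem 1.14]{EKN}, whose range of $q$ is shown there to be sharp.

\begin{theorem}\label{thm:vertical}
Suppose that $1\le p<d$ and $1\le q\le\frac{p+d-1}{d}$. Let $w\in\A_q$, and assume that $w(K)\ge m>0$ for all cubes $K$ of edge length one. Then $\Rp(w)<\infty$, and each $u\in\Wdp$ satisfies
\[
\lim_{|t|\to\infty}u(\overline x,t)=c\qquad\text{for a.e. }\overline x\in\R^{d-1},
\]
where $c$ is its radial limit.
\end{theorem}

As in \cite{EKN}, we treat averages and oscillations on unit cubes separately, and we remove the weight at the cost of a smaller exponent. The saving is in the oscillation estimate. For the largest admissible $q$, the trace exponent of $W^{1,p/q}$ is exactly $p$. The classical computation of Gagliardo \cite{Gag} and Nirenberg \cite{N} therefore gives a summable bound directly, without Hausdorff contents or the self-improvement of $\A_q$. We do not revisit the other results of \cite{EKN} on vertical limits, such as those for product and radial weights.

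Section \ref{sec:prelim} contains two standard facts, with proofs. Theorem \ref{thm:radial} is proved in Section \ref{sec:radial}, and Section \ref{sec:example} shows that the factor $\rho$ is needed. Theorem \ref{thm:vertical} is proved in Section \ref{sec:vertical}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Weights}

A locally integrable function $w$, positive a.e., belongs to $\A_p$, $1\le p<\infty$, if there is a constant $L$ such that
\[
w(B)\,\|w^{-1/p}\|_{L^{p'}(B)}^p\le L\,|B|^p\qquad\text{for all balls }B.
\]
The least such $L$ is the $\A_p$-constant. By H\"older's inequality the classes $\A_p$ increase with $p$. Until Section \ref{sec:vertical}, the constants implied by $\lesssim$ and $\approx$ depend only on $d$, $p$ and $L$.

Let $E$ be a bounded set of positive measure, and let $B\supset E$ be a ball of radius $2\operatorname{diam}E$. Since $w(B)\ge w(E)$, H\"older's inequality gives, for measurable $g\ge0$,
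\begin{equation}\label{eq:holder}
\int_Eg\,dx\le\|w^{-1/p}\|_{L^{p'}(B)}\|g\|_{L^p(E,w)}
\lesssim\frac{(\operatorname{diam}E)^d}{w(E)^{1/p}}\,\|g\|_{L^p(E,w)}.
\end{equation}
The $\A_p$-condition enters the proof of Theorem \ref{thm:radial} only through this inequality.

\subsection{Sobolev spaces}

By \eqref{eq:holder} we have $\Wdp\subset W^{1,1}_{\loc}(\R^d)$. The following classical fact lets us use the fundamental theorem of calculus. It is usually deduced from capacity estimates for the set of non-Lebesgue points, as in \cite[Sections 4.8 and 4.9]{EG}, but Lebesgue's differentiation theorem suffices.

\begin{lemma}\label{lem:ac}
Let $u\in W^{1,1}_{\loc}(\R^d)$ be a Lebesgue representative. For a.e.\ $\xi\in\Sph$, the function $t\mapsto u(t\xi)$ is locally absolutely continuous on $(0,\infty)$ with derivative $\xi\cdot\nabla u(t\xi)$. For a.e.\ $\overline x\in\R^{d-1}$, the function $t\mapsto u(\overline x,t)$ is locally absolutely continuous on $\R$ with derivative $\partial_du(\overline x,t)$.
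\end{lemma}

\begin{proof}
It is enough to work on a fixed interval $I=[a,b]\subset(0,\infty)$. Choose smooth functions $u_k$ with $\sum_k\|u_k-u\|_{W^{1,1}(B(0,b))}<\infty$. In polar coordinates this gives
\[
\int_{\Sph}\sum_k\|(u_{k+1}-u_k)(\,\cdot\,\xi)\|_{W^{1,1}(I)}\,d\sigma(\xi)<\infty.
\]
So for a.e.\ $\xi$ the functions $u_k(\,\cdot\,\xi)$ converge in $W^{1,1}(I)$, and hence in $C(I)$, to an absolutely continuous function $F_\xi$. The map $\xi\mapsto F_\xi\in C(I)$ is integrable, and $F_\xi(t)=u(t\xi)$ and $F_\xi'(t)=\xi\cdot\nabla u(t\xi)$ for a.e.\ $(t,\xi)$.

Almost every $\xi$ is a Lebesgue point of this map: apply the scalar differentiation theorem to $\|F_\xi-f\|_{C(I)}$ for $f$ in a countable dense subset of $C(I)$. Fix such a $\xi$ and any $t\in(a,b)$. If $\tau\eta\in B(t\xi,\epsilon)$ with $\tau>0$ and $\eta\in\Sph$, then $|\tau-t|<\epsilon$ and $|\eta-\xi|<2\epsilon/t$. Hence, for small $\epsilon$,
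\[
\fint_{B(t\xi,\epsilon)}|u-F_\xi(t)|\,dx\lesssim
\fint_{\{|\eta-\xi|<2\epsilon/t\}}\|F_\eta-F_\xi\|_{C(I)}\,d\sigma(\eta)
+\sup_{|\tau-t|<\epsilon}|F_\xi(\tau)-F_\xi(t)|.
\]
Both terms tend to zero with $\epsilon$, so $u(t\xi)=F_\xi(t)$ for \emph{every} $t\in(a,b)$.

For vertical lines, repeat the argument in Cartesian coordinates, with any compact interval $I\subset\R$ and with an open ball of $\R^{d-1}$ in place of $\Sph$.
\end{proof}

\section{Radial Limits}\label{sec:radial}

For $u\in W^{1,1}_{\loc}(\R^d)$ and $r>0$, set
\[
J(r)=\int_{\{|x|\ge r\}}\frac{|\nabla u(x)|}{|x|^{d-1}}\,dx
=\int_{\Sph}\int_r^\infty|\nabla u(t\xi)|\,dt\,d\sigma(\xi).
\]
If $J(1)<\infty$, then $J$ is finite everywhere and decreases to zero as $r\to\infty$. Our main lemma involves no weight.

\begin{lemma}\label{lem:dilation}
If $J(1)<\infty$, then $u$ has a unique almost sure radial limit $c$, and $\int_{\Sph}|u(r\xi)-c|\,d\sigma\le J(r)$ for all $r>0$.
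\end{lemma}

\begin{proof}
For a.e.\ $\xi$ we have $\int_1^\infty|\nabla u(t\xi)|\,dt<\infty$. By Lemma \ref{lem:ac}, the finite limit $c(\xi)=\lim_{t\to\infty}u(t\xi)$ exists for a.e.\ $\xi$, and
\begin{equation}\label{eq:ftc}
\int_{\Sph}|u(r\xi)-c(\xi)|\,d\sigma\le J(r)\qquad\text{for all }r>0.
\end{equation}
On $\Omega=\{1<|x|<2\}$ consider $u_r(x)=u(rx)$ and $v(x)=c(x/|x|)$. By \eqref{eq:ftc} and a change of variables,
\begin{align*}
\int_\Omega|u_r-v|\,dx&\le\int_1^2J(rt)\,t^{d-1}\,dt\le2^{d-1}J(r),\\
\int_\Omega|\nabla u_r|\,dx&=r^{1-d}\int_{\{r<|x|<2r\}}|\nabla u|\,dx\le2^{d-1}J(r).
\end{align*}
Thus $u_r\to v$ and $\nabla u_r\to0$ in $L^1(\Omega)$ as $r\to\infty$, and so the distributional gradient of $v$ vanishes. Since $d\ge2$, the set $\Omega$ is connected. Therefore $v$, and with it $c(\xi)$, is a.e.\ equal to a constant.
\end{proof}

The next two lemmas are H\"older's inequality for sequences and its converse.

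\begin{lemma}\label{lem:J}
If $w\in\A_p$, $\Rp(w)<\infty$ and $u\in\Wdp$, then
\[
J(r)\lesssim\rho(r)\,\|\nabla u\|_{L^p(\R^d\setminus B(0,r),w)}\qquad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:holder} to $g=|\nabla u|\chi_{\{|x|\ge r\}}$ on each $A_i$ with $2^{i+1}>r$. Summing over these $i$, we get
\[
J(r)\le\sum_i2^{i(1-d)}\int_{A_i}g\,dx\lesssim\sum_ib_i\,\|g\|_{L^p(A_i,w)}\le\rho(r)\,\|g\|_{L^p(\R^d,w)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:converse}
If $\Rp(w)=\infty$, then some $u\in\Wdp$ tends to $\infty$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $k\in\Z$ and let $a=(a_i)_{i\ge k}$ be a non-negative sequence. Put $h=0$ on $[0,2^k)$ and $h=a_i\,w(A_i)^{-1/p}$ on $[2^i,2^{i+1})$ for $i\ge k$. Then $U_a(x)=\int_0^{|x|}h(t)\,dt$ is locally Lipschitz, and
\begin{equation}\label{eq:Ua}
\|\nabla U_a\|_{L^p(\R^d,w)}=\|a\|_{\ell^p},\qquad
\lim_{|x|\to\infty}U_a(x)=\sum_{i\ge k}a_ib_i.
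\end{equation}
Take $k=0$. By assumption $(b_i)_{i\ge0}\notin\ell^{p'}$. By duality, for each $n\ge1$ there is a non-negative sequence $a^{(n)}$ with $\|a^{(n)}\|_{\ell^p}\le2^{-n}$ and $\sum_ia^{(n)}_ib_i\ge1$. Then $a=\sum_na^{(n)}$ lies in $\ell^p$ and $\sum_ia_ib_i=\infty$, so $u=U_a$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Assume (1). Lemmas \ref{lem:dilation} and \ref{lem:J} give (2) and \eqref{eq:sphere}. The ball $B(x,|x|/2)$ lies in the annulus $\{|x|/2\le|y|<2|x|\}$, which has comparable volume. Integrating the bound of Lemma \ref{lem:dilation} in the radius, we therefore obtain
\[
\fint_{B(0,r)\setminus B(0,r/2)}|u-c|\,dy\lesssim J(r/2),\qquad
\fint_{B(x,|x|/2)}|u-c|\,dy\lesssim J(|x|/2).
\]
Hence all three means in (4) tend to zero, and \eqref{eq:annulus} follows from Lemma \ref{lem:J}.

Clearly (2) implies (3). Finally, if (1) fails, then the function of Lemma \ref{lem:converse} violates both (3) and (4).
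\end{proof}

\section{A Counter-example}\label{sec:example}

The functions $U_a$ also show that the factor $\rho$ in \eqref{eq:sphere} has the right size.

\begin{example}\label{ex:sharp}
Let $w\in\A_p$ with $\Rp(w)<\infty$, and let $r=2^k$ with $k\in\Z$. Suppose that \eqref{eq:sphere} or \eqref{eq:annulus} holds for all $u\in\Wdp$ with a number $M$ as the factor in front of the norm. Then $M\gtrsim\rho(r)$. In particular, for $w=1$ and $p<d$, no single $M$ works for all $r>0$.
\end{example}

\begin{proof}
Let $a=(a_i)_{i\ge k}$ be non-negative with $\|a\|_{\ell^p}=1$. The function $U_a$ vanishes for $|x|\le r$, so \eqref{eq:Ua} gives $\sum_{i\ge k}a_ib_i\lesssim M$. The supremum of the left side over all such $a$ is $\rho(r)$. For $w=1$ and $p<d$ we have $\rho(2^k)\approx2^{k(1-d/p)}$, which is unbounded as $k\to-\infty$.
\end{proof}

\section{Vertical Limits}\label{sec:vertical}

Throughout this section the hypotheses of Theorem \ref{thm:vertical} are in force and $u\in\Wdp$. Implicit constants may depend on $d$, $p$, $m$ and the $\A_q$-constant. Cubes have edges parallel to the axes, $\lambda K$ is the concentric dilate of a cube $K$, and $u_K=\fint_Ku\,dx$ is the \emph{unweighted} average.

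Since the Muckenhoupt classes increase, we may assume that $q=\frac{p+d-1}{d}$. Then $1\le q\le p$, so $w\in\A_p$. Put $s=p/q\in[1,d)$. Its Sobolev conjugate satisfies
\begin{equation}\label{eq:exponents}
s^*=\frac{ds}{d-s}=\frac{pd}{d-1},\qquad \frac{p-1}{s^*}+\frac1s=1.
\end{equation}
We quote one result, the classical Sobolev--Poincar\'e inequality: if $K$ is a cube of edge length $\ell$, $1\le s<d$ and $f\in W^{1,s}(K)$, then
\[
\Big(\fint_K|f-f_K|^{s^*}dx\Big)^{1/s^*}\le C(d,s)\,\ell\,\Big(\fint_K|\nabla f|^s\,dx\Big)^{1/s}.
\]
See \cite[Section 4.5]{EG} for balls; a bi-Lipschitz change of variables gives the case of cubes.

Apply \eqref{eq:holder}, with $q$ in place of $p$, to $|u|^s$ and $|\nabla u|^s$. This shows that $u\in W^{1,s}(K)$. If $\ell$ is an integer, then $w(K)\ge m\ell^d$, and we get
\begin{equation}\label{eq:SP}
\Big(\fint_K|u-u_K|^{s^*}dx\Big)^{1/s^*}\lesssim\ell\,\Big(\fint_K|\nabla u|^s\,dx\Big)^{1/s}\lesssim\ell^{1-d/p}\,\|\nabla u\|_{L^p(K,w)}.
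\end{equation}

\subsection{Rough averages}

\begin{lemma}\label{lem:averages}
We have $\Rp(w)<\infty$. If $c$ is the radial limit of $u$, then $u_K\to c$ as the center of the unit cube $K$ tends to infinity.
\end{lemma}

\begin{proof}
For large $i$, the annulus $A_i$ contains a cube of integer edge length comparable to $2^i$. Hence $b_i\lesssim2^{i(1-d/p)}$ for such $i$, and $\Rp(w)<\infty$ because $p<d$.

By Theorem \ref{thm:radial} the spherical means of $|u-c|$ tend to zero. Integration in the radius gives $\fint_{B(0,R)}|u-c|\,dx\to0$ as $R\to\infty$. Thus $u_{2^jK}\to c$ as $j\to\infty$ for each fixed unit cube $K$, and \eqref{eq:SP} yields
\[
|u_K-c|\le\sum_{j\ge1}|u_{2^{j-1}K}-u_{2^jK}|\lesssim\sum_{j\ge1}2^{j(1-d/p)}\,\|\nabla u\|_{L^p(2^jK,w)}.
\]
Each norm on the right is at most $\|\nabla u\|_{L^p(\R^d,w)}$ and tends to zero as $K$ moves to infinity. By dominated convergence, the sum tends to zero as well.
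\end{proof}

\subsection{Pointwise limits}

\begin{lemma}\label{lem:oscillation}
For every unit cube $K=Q\times I\subset\R^{d-1}\times\R$,
\[
\int_Q\sup_{t\in I}|u(\overline x,t)-u_K|^p\,d\overline x\lesssim\int_K|\nabla u|^p\,w\,dx.
\]
\end{lemma}

\begin{proof}
Let $v=u-u_K$. By Lemma \ref{lem:ac}, for a.e.\ $\overline x\in Q$ the function $|v(\overline x,\cdot)|^p$ is absolutely continuous on $I$, and so
\[
\sup_{t\in I}|v(\overline x,t)|^p\le\int_I\big(|v|^p+p\,|v|^{p-1}|\nabla u|\big)(\overline x,t)\,dt.
\]
Integrate over $Q$. By H\"older's inequality, \eqref{eq:exponents} and $|K|=1$, the result is at most
\[
\|v\|_{L^{s^*}(K)}^p+p\,\|v\|_{L^{s^*}(K)}^{p-1}\|\nabla u\|_{L^s(K)},
\]
where factors with exponent $p-1$ are omitted if $p=1$. Now use \eqref{eq:SP} with $\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertical}]
Fix a unit cube $Q\subset\R^{d-1}$ and let $K_n=Q\times[n,n+1]$ for $n\in\Z$. Summing the estimate of Lemma \ref{lem:oscillation} gives
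\[
\int_Q\sum_{n\in\Z}\ \sup_{n\le t\le n+1}|u(\overline x,t)-u_{K_n}|^p\,d\overline x\lesssim\int_{\R^d}|\nabla u|^p\,w\,dx<\infty.
\]
For a.e.\ $\overline x\in Q$ the series converges, so its terms tend to zero as $|n|\to\infty$. By Lemma \ref{lem:averages}, $\Rp(w)<\infty$ and $u_{K_n}\to c$. Hence $u(\overline x,t)\to c$ as $|t|\to\infty$ for a.e.\ $\overline x\in Q$. Countably many such cubes $Q$ cover $\R^{d-1}$, which proves the theorem.
\end{proof}

\end{document}
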